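\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}

\title{Seifert forms of intersecting Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of binary quadratic forms that occur as the Seifert forms of two genus one Seifert surfaces of one knot. Aka, Feller, Miller and Wieser did this for surfaces with disjoint interiors. Allowing intersections adds exactly one family of pairs, which comes from torus knots. In genus $g$, two nonsingular Seifert forms of one knot are joined by a chain of at most $4g-1$ disjoint pairs, and of at most $2g$ if the Alexander polynomial is generic. The bound $2g$ is attained for every $g$, and in every genus there are S-equivalent forms with no common knot.
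\end{abstract}
\maketitle

\section{Introduction}

We study which pairs of Seifert forms occur on two Seifert surfaces of one knot, with no assumption on how the surfaces meet. In genus one we give a complete answer (\S\ref{ss:one}). In higher genus we give a necessary condition with a sharp constant (\S\ref{ss:high}). The two parts can be read independently after \S\ref{s:prelim}.

\subsection{Pairs of genus one Seifert surfaces}\label{ss:one}
Knots and surfaces in $S^3$ are oriented, and a Seifert surface $F$ for $K$ has oriented boundary $K$. Its Seifert form is the pairing $U_F(x,y)=\lk(x,y^+)$ on $H_1(F;\Z)$. In genus one, $U_F$ is encoded by the $\mathrm{SL}_2(\Z)$-class $s_F$ of the binary quadratic form $x\mapsto U_F(x,x)$, written in a symplectic basis. The discriminant of $s_F$ is $1$ modulo $4$ and depends only on $K$.

We write $*$ for Gauss composition, and $\overline s$ for the class obtained from $s$ by changing the sign of the middle coefficient. A class is \emph{special} if it contains a form $ax^2+xy+cy^2$. A \emph{disjoint pair} consists of two Seifert surfaces of one knot with disjoint interiors.

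Aka, Feller, Miller and Wieser \cite[Theorem~1.1]{AFMW} proved that two classes $s_1,s_2$ of discriminant $D\equiv1\bmod 4$ come from a disjoint pair if and only if $s_2=\sigma^2*s_1$ for a special class $\sigma$. They asked what happens without disjointness. Their conjecture \cite[Problem~7.7]{AFMW} was that S-equivalence suffices, that is, that $\sigma^2$ may be replaced by any product of such squares. Liu and Yuan \cite{LY} recently disproved this. They showed that two squares are always enough: on a common knot one has $s_2=\sigma^2*\sigma'^2*s_1$. This leaves open which of the pairs that need two squares occur. Our main result settles the question.

\begin{theorem}\label{t:main}
Two classes $s_1,s_2$ of integral binary quadratic forms are the Seifert forms of two genus one Seifert surfaces of one knot if and only if they have the same discriminant $D\equiv1\bmod4$ and one of the following holds.
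\begin{enumerate}
\item[(i)] $s_2=\sigma^2*s_1$ for a special class $\sigma$.
\item[(ii)] $s_1=\sigma*\sigma'$ for special classes $\sigma,\sigma'$, and $s_2=\overline{s_1}$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:main}
If two genus one Seifert surfaces of a knot are distinguished in the four-ball by the intersection forms of their double branched covers, then their Seifert forms also come from a disjoint pair. Moreover, the conjecture of \cite{AFMW} holds for a discriminant $D$ if and only if the squares of the special classes of discriminant $D$ form a group.
\end{cor}

\begin{example}
The positive definite classes of discriminant $-71$ form a cyclic group of order $7$, generated by $\sigma=[3x^2+xy+6y^2]$. The special ones are $1,\sigma^{\pm1},\sigma^{\pm2}$. The seven pairs $\{\sigma^k,\sigma^{k+1}\}$ do not come from disjoint pairs, but they all satisfy the condition of Liu and Yuan. By Theorem~\ref{t:main}, exactly one of them occurs on a common knot, namely
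\[\{\sigma^3,\sigma^4\}=\{[4x^2\pm3xy+5y^2]\}.\]
In particular the pair $\{1,\sigma\}$, left open in \cite[Example~6.3]{AFMW}, does not occur.
\end{example}

Here is the idea of the proof. The two surfaces may be assumed to meet in parallel curves. Dehn surgery on one of these curves yields a connected sum, with one summand for each complementary region of the two surfaces. By Howie's solution of the Scott--Wiegold conjecture \cite{Howie}, at most two summands have nontrivial first homology. The positions of these two regions decide between (i) and (ii). For hyperbolic knots the geometry of intersecting genus one surfaces is described in \cite{SS,VS}. We do not use these results, and we allow satellite knots.

\subsection{Higher genus}\label{ss:high}
A \emph{Seifert form} is a bilinear form $U$ on a free abelian group $L$ of finite rank such that $\theta=U-U^T$ is unimodular. Define $z\in\operatorname{End}(L)$ by $U(x,y)=\theta(x,zy)$. The adjoint of $z$ with respect to $\theta$ is $\bar z=1-z$. We call $U$ \emph{nonsingular} if $\det U\ne0$. For $U=U_F$ this means that the Alexander polynomial has degree $2g(F)$.

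The following elementary criterion describes disjoint pairs in every genus, as requested in \cite[Problem~7.3]{AFMW}. The relation in it is the one that Farber \cite{Farber} calls contiguity in his work on high-dimensional knots.

\begin{prop}\label{p:disjoint}
Seifert forms $(L_1,U_1)$ and $(L_2,U_2)$ come from a disjoint pair if and only if there is a homomorphism $f\colon L_1\to L_2$, with $\theta$-adjoint $f^*$, such that
\[fz_1=z_2f,\qquad f^*f=z_1\bar z_1,\qquad ff^*=z_2\bar z_2 .\]
\end{prop}

For forms of rank $2g$, let $\dist(U_1,U_2)$ be the least number of steps in a chain of rank $2g$ forms from $U_1$ to $U_2$ in which consecutive forms come from a disjoint pair. Forms at finite distance are S-equivalent. Call an Alexander polynomial \emph{generic} if it is not divisible by $f(t)f(t^{-1})$ for any nonconstant monic $f\in\Z[t]$ with $f(0)=\pm1$. Irreducible Alexander polynomials are generic, and so are those of degree two.

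\begin{theorem}\label{t:upper}
Let $F_1,F_2$ be genus $g\ge1$ Seifert surfaces of a knot whose Alexander polynomial $\Delta$ has degree $2g$. Then $\dist(U_{F_1},U_{F_2})\le4g-1$. If $\Delta$ is generic, then $\dist(U_{F_1},U_{F_2})\le2g$.
\end{theorem}

\begin{theorem}\label{t:lower}
Let $g\ge1$.
\begin{enumerate}
\item[(a)] Some knot with a generic Alexander polynomial of degree $2g$ has two genus $g$ Seifert surfaces whose forms are at distance exactly $2g$.
\item[(b)] For each $k\ge1$ there are nonsingular Seifert forms of rank $2g$, with generic Alexander polynomial, at distance exactly $k$. For $k>2g$ they are S-equivalent but have no common knot.
\end{enumerate}
\end{theorem}

For $g=1$, the bound $2g$ and part (b) are due to Liu and Yuan \cite{LY}. For atoroidal knots, the diameter bound of Chen and Shen \cite{CS} for the Kakimizu complex gives $\dist\le 6g-4$. Sakuma and Shackleton \cite{SS} have examples in which that complex has diameter at least $2g-1$. We do not obtain a full classification for intersecting surfaces of genus $g\ge2$; see \S\ref{s:open}.

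\subsection*{Organization of the paper}
In \S\ref{s:prelim} we recall composition and the infinite cyclic cover. Theorem~\ref{t:main} is proved in \S\ref{s:one}. Proposition~\ref{p:disjoint} and Theorem~\ref{t:upper} are proved in \S\ref{s:high}. The examples for Theorem~\ref{t:lower} are in \S\ref{s:ex}, and \S\ref{s:open} lists what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Composition}
Fix $D=1-4n$. If $m\ne0$ and $4m\mid\beta^2-D$, let $[m,\beta]$ be the class of the form $mx^2+\beta xy+cy^2$ of discriminant $D$. It depends on $\beta$ only modulo $2m$. Dirichlet's rule \cite[Proposition~2.1]{AFMW} says that
\begin{equation}\label{e:dir}
[m,\beta]*[m',\beta]=[mm',\beta]
\end{equation}
whenever the right side is defined and the factors have coprime contents. For $n\neq0$ the special classes are $\sigma_a=[a,1]$, where $a$ is a positive or negative divisor of $n$. They are primitive, and $\sigma_a^{-1}=[a,-1]=\sigma_{n/a}$. If $aa'\mid n$, then $\sigma_{aa'}=\sigma_a*\sigma_{a'}$.

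Let $F$ have genus one and let $\theta(v,\delta)=1$. In the basis $(v,\delta)$ we have $s_F=[mx^2+\beta xy+cy^2]$ with $m=U_F(v,v)$, and the two push-offs of $v$ satisfy
\begin{equation}\label{e:lk}
\lk(\delta,v^\epsilon)=\tfrac12(\beta-\epsilon),\qquad \epsilon=\pm1 .
\end{equation}

\subsection{Lattices in the Alexander module}
Let $\widetilde E$ be the infinite cyclic cover of the exterior of $K$, and put $A=H_1(\widetilde E;\Q)$. Let $t$ be the generator of the deck group that moves in the positive normal direction of Seifert surfaces. The next lemma is classical \cite{Milnor,Trotter}.

\begin{lem}\label{l:cover}
Let $F$ be a Seifert surface for $K$ with nonsingular form, and let $\widetilde F$ be a lift. The translates of $\widetilde F$ cut $\widetilde E$ into blocks.
\begin{enumerate}
\item[(a)] The inclusion of $\widetilde F$ into any union of consecutive blocks containing it is an isomorphism on $H_1(\,\cdot\,;\Q)$. So $L=H_1(F;\Z)$ is a lattice in $A$. We have $t=1-z^{-1}=-\bar z/z$.
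\item[(b)] The integral first homology of the part of $\widetilde E$ between $t^i\widetilde F$ and $t^j\widetilde F$ has image $\sum_{i\le k\le j}t^kL$ in $A$.
\item[(c)] The forms $\theta$ and $U$ induced on $A$ depend neither on $F$ nor on the lift.
\end{enumerate}
\end{lem}

\begin{proof}
Use Alexander duality and $\theta$ to identify $H_1(S^3\setminus F;\Z)$ with $L$. The two push-off maps become $z$ and $z-1$. Both are rational isomorphisms, and their images together span $L$. So (a) and (b) follow from Mayer--Vietoris.

For (c), cap off the lifts in the infinite cyclic cover of the zero surgery on $K$. The resulting closed surfaces are all homologous. Evaluating cup products on their common class gives the form on $A^*$ dual to $\theta$. Finally, $\theta$ and $z=(1-t)^{-1}$ determine $U$.
\end{proof}

\subsection{Levels and heights}
Let $F_1,F_2$ be Seifert surfaces for $K$ with nonsingular forms. They have minimal genus, so they are incompressible. By the usual innermost disc argument we can isotope them into \emph{good position}: they leave $K$ in different directions, and their interiors meet transversely in \emph{double curves}, none of which bounds a disc in either surface.

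Following Kakimizu \cite{Kakimizu}, we compare lifts $\widetilde F_1,\widetilde F_2$. Let $L_1,L_2\subset A$ be their lattices. A double curve has \emph{level} $j$ if its lift in $\widetilde F_1$ lies in $t^j\widetilde F_2$. Put $h_i=k$ on the open block between $t^k\widetilde F_i$ and $t^{k+1}\widetilde F_i$. The \emph{height} $h=h_2-h_1$ descends to a locally constant function on $S^3\setminus(F_1\cup F_2)$.

Near a double curve there are four quadrants. Label each by the signs $(\epsilon_1,\epsilon_2)$ that record on which side of $F_1$ and of $F_2$ it lies. If the curve has level $j$, then on this quadrant
\begin{equation}\label{e:height}
h=j+\tfrac12(\epsilon_2-\epsilon_1).
\end{equation}

\section{Genus one: proof of Theorem~\ref{t:main}}\label{s:one}

\subsection{The double curves}
In this subsection and the next, $s_1,s_2$ are classes of discriminant $D=1-4n$ that occur on a common knot but do not come from a disjoint pair. In particular $s_1\ne s_2$. There is only one class of discriminant $1$, and the two classes of discriminant $-3$ have different signatures. So $n\ne0,1$, and the forms are nonsingular.

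Among all triples $(K,F_1,F_2)$ in good position with $s_{F_i}=s_i$, choose one with the fewest double curves. There is at least one double curve. Apart from its last assertion, the following lemma is contained in \cite[Lemma~2.1 and the proof of Theorem~3.2]{LY}.

\begin{lem}\label{l:curves}
All double curves are nonseparating in both surfaces. For suitable lifts they all have level $0$, and they can be oriented to represent one class $v$, which is primitive in both $L_1$ and $L_2$. Moreover $m=U(v,v)$ is nonzero.
\end{lem}

\begin{proof}
A double curve separates $F_i$ if and only if its lifts vanish in $A$. So it separates both surfaces or neither, and in the first case it is parallel to $K$ in both. Suppose there is such a curve, and let $c$ be the one closest to $K$ in $F_1$. Let $B_i\subset F_i$ be the annulus between $K$ and $c$. The interior of $B_1$ misses $F_2$, so $B_1\cup B_2$ is a closed embedded surface in $S^3$, hence orientable. Therefore the closures of $F_1\setminus B_1$ and $F_2\setminus B_2$ induce the same orientation on $c$. They are Seifert surfaces for $c$ with forms $s_1,s_2$ and with fewer double curves. This contradicts our choice.

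Disjoint nonseparating curves in a once-punctured torus are parallel. So the double curves represent primitive classes $\pm v_i\in L_i$. A curve of level $j$ gives $v_1=\pm t^jv_2$. If two levels occurred, some eigenvalue $\tau$ of $t$ would be a root of unity. But $\tau+\tau^{-1}=2-1/n$, so this would force $n=1$. Hence there is only one level, and we translate $\widetilde F_2$ to make it $0$.

Choose $\delta_i\in L_i$ with $\theta(v,\delta_i)=1$, and write $s_i=[mx^2+\beta_ixy+c_iy^2]$ in the basis $(v,\delta_i)$. Lemma~\ref{l:cover} gives $L_2\subset\sum_kt^kL_1\subset L_1[1/n]$. So $\delta_2=\delta_1+\lambda v$ with $\lambda\in\Z[1/n]$. Suppose that $m=0$. Then $\lambda\beta_1=c_2-c_1$ is an integer, and $\beta_1^2=1-4n$ is coprime to $n$. Thus $\lambda\in\Z$ and $L_1=L_2$, which contradicts $s_1\ne s_2$.
\end{proof}

We keep the notation $\delta_i$, so that $s_i=[m,\beta_i]$.

\subsection{Surgery on a double curve}
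The double curves cut each $F_i$ into annuli and one pair of pants, which contains $K$. Let $\mathcal N$ be a regular neighbourhood of the union of all these annuli and the double curves. It is built from solid tori around the double curves and thickened annuli. By Lemma~\ref{l:curves} the double curves are oriented coherently along every annulus. So $\mathcal N=B\times S^1$ for a compact connected orientable surface $B$, and the double curves are fibres. Any two fibres have linking number $m$.

Tori in $S^3$ separate. Hence $B$ is planar, and the components $E_0,\dots,E_k$ of the exterior of $\mathcal N$ are each bounded by a single torus. The part of $F_1\cup F_2$ outside $\mathcal N$ is a four-holed sphere $Q$, the union of two pairs of pants along $K$. It lies in one component, say $E_0$, and $\partial Q$ consists of four fibres. The height differs on the two sides of $Q$, so $Q$ cuts $E_0$ into two pieces.

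We call these two pieces and $E_1,\dots,E_k$ the \emph{regions}. Each region $R$ has a height $h(R)$. It meets $\partial\mathcal N$ in a torus, or in two annuli if $R\subset E_0$. Choose a fibre $x_R=y_R$ in the torus, or fibres $x_R,y_R$ in the two annuli. We may take them to be push-offs of double curves into quadrants. So $h(R)\in\{-1,0,1\}$ by \eqref{e:height}. Let $d_R$ be the order of $H_1(R;\Z)/\langle x_R,y_R\rangle$.

\begin{lem}\label{l:howie}
The numbers $d_R$ are finite and pairwise coprime, their product is $|m|$, and at most two of them are greater than $1$.
\end{lem}

\begin{proof}
Let $M$ be the result of surgery on a fibre in the interior of $\mathcal N$, with the framing given by nearby fibres. Then $H_1(M;\Z)=\Z/m$, and $\pi_1(M)$ is normally generated by a meridian of that fibre.

Since $B$ is planar, the surgery turns $\mathcal N$ into the exterior of an unlink whose longitudes are fibres. This is a connected sum of solid tori in which the fibres bound discs. Thus $M$ is the connected sum of the Dehn fillings of the $E_i$ along the fibre. In the filling of $E_0$, the surface $Q$ caps off to a separating sphere. Each side of this sphere is a region $R$ with $2$-handles attached along $x_R$ and $y_R$.

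So $M$ is a connected sum of manifolds $M_R$ with $H_1(M_R;\Z)=H_1(R;\Z)/\langle x_R,y_R\rangle$. The direct sum of these groups is $\Z/m$. Hence they are cyclic, their orders are pairwise coprime, and the product of the orders is $|m|$. Moreover $\pi_1(M)$ surjects onto the free product of the groups $\Z/d_R$. Howie's theorem \cite{Howie} states that a free product of three nontrivial cyclic groups is not the normal closure of one element. The last claim follows.
\end{proof}

\begin{lem}\label{l:cong}
The following congruences hold modulo $2d_R$. If $h(R)=-1$, then $(\beta_1,\beta_2)\equiv(1,-1)$. If $h(R)=1$, then $(\beta_1,\beta_2)\equiv(-1,1)$. If $h(R)=0$, then $\beta_1\equiv\beta_2$.
\end{lem}

\begin{proof}
Write $x=x_R$ and $y=y_R$. We claim that $H_1(R;\Z)/\langle x-y\rangle\cong\Z$. This is clear if $\partial R$ is a torus. Otherwise $\partial R$ has genus two and $x\cup y$ does not separate it, so $x-y$ is primitive in
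\[H_1(\partial R;\Z)\cong H_1(R;\Z)\oplus H_1(\overline{S^3\setminus R};\Z)\cong\Z^2\oplus\Z^2 .\]
Its second component vanishes, because $x$ and $y$ cobound an annulus in $\partial\mathcal N$. So its first component is primitive, which proves the claim.

Consequently $x\equiv\kappa(x-y)$ modulo $d_RH_1(R;\Z)$ for some integer $\kappa$. The surface $F_i$ misses the interior of $R$, so we may take linking numbers with $\delta_i$. By \eqref{e:lk},
\[\beta_i\equiv\epsilon_i(x)+\kappa\bigl(\epsilon_i(y)-\epsilon_i(x)\bigr)\pmod{2d_R},\]
where $\epsilon_i(x)$ and $\epsilon_i(y)$ are the signs of the quadrants containing $x$ and $y$. Now use \eqref{e:height}. If $h(R)=\mp1$, both quadrants have signs $(\pm1,\mp1)$. If $h(R)=0$, both have $\epsilon_1=\epsilon_2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t:main}]
Pairs that come from a disjoint pair satisfy (i) by \cite[Theorem~1.1]{AFMW}. So we may work in the setting above. Let $a$ and $b$ be the products of the $d_R$ over the regions of height $-1$ and $1$, respectively, and write $m=abe$. Then $|e|$ is the product over the regions of height $0$. By Lemma~\ref{l:cong},
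\[\beta_1\equiv1\equiv-\beta_2\pmod{2a},\qquad \beta_1\equiv-1\equiv-\beta_2\pmod{2b},\qquad\beta_1\equiv\beta_2\pmod{2e}.\]
In particular $a$ and $b$ divide $n$. With $u=[e,\beta_1]=[e,\beta_2]$, rule \eqref{e:dir} gives
\[s_1=\sigma_a*\sigma_b^{-1}*u,\qquad s_2=\sigma_a^{-1}*\sigma_b*u .\]
By Lemma~\ref{l:howie}, one of $a$, $b$, $|e|$ equals $1$. If $a=1$ or $b=1$, then (i) holds. If $e=\pm1$, then $u=\sigma_{e}=\overline u$. In that case $s_1=\sigma_{ea}*\sigma_{n/b}$ and $s_2=\overline{s_1}$, which is (ii).
\end{proof}

\subsection{Realization}
The construction below is a variant of Lyon's \cite{Lyon}, who attached a band to two complementary annuli in a Heegaard torus. Our two annuli cross each other.

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:main}]
Case (i) is \cite[Theorem~1.1]{AFMW}, and it covers $n=0$. So let $n\ne0$ and $s_1=\sigma_a*\sigma_b^{-1}$, where $a$ and $b$ divide $n$. After cancelling $\sigma_{\gcd(a,b)}$ we may assume that $a$ and $b$ are coprime. Then $ab\mid n$.

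Let the circle act on $S^3\subset\mathbb C^2$ with weights $(a,b)$, and let $\pi\colon S^3\to\mathbb R^2\cup\{\infty\}$ be the quotient map. Two regular orbits have linking number $ab$. Choose coordinates so that the two axes, of multiplicities $|a|$ and $|b|$, lie over $(-1,0)$ and $(1,0)$ respectively. Let $\varphi\colon[-3,3]\to[-1,1]$ be a smooth odd function that is positive on $(0,2)$ and zero on $[2,3]$.

The preimages of the graphs of $\varphi$ and $-\varphi$ are annuli that agree near their boundary. Co-orient both upwards. Join the two boundary circles by a band that respects the orientation and lies over the complement of the open disc of radius $3$. Adding this band to the two annuli gives genus one Seifert surfaces $F_1,F_2$ for one knot. Let $v$ be the class of an orbit, and let $\delta_i$ be a dual curve in $F_i$ that runs once over the band. Then $s_{F_i}=[abx^2+\beta_ixy+c_iy^2]$ for some $\beta_i,c_i$.

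The two graphs enclose two open discs. The preimage of the left disc is a solid torus that misses both surfaces. A regular orbit in it is $\pm a$ times the core. This orbit is the push-off $v^+$ for $F_1$ and the push-off $v^-$ for $F_2$. So \eqref{e:lk} gives $\beta_1\equiv1\equiv-\beta_2\pmod{2a}$. In the same way, the right disc gives $\beta_1\equiv-1\equiv-\beta_2\pmod{2b}$.

Hence the common discriminant $\beta_1^2-4abc_1$ is congruent to $1$, and so to $D$, modulo $4ab$. A full twist in the band changes $c_1$ by $\pm1$ and keeps $\beta_1,\beta_2$. We can therefore make the discriminant equal to $D$. Then \eqref{e:dir} gives $s_{F_1}=\sigma_a*\sigma_b^{-1}=s_1$ and $s_{F_2}=\sigma_a^{-1}*\sigma_b=\overline{s_1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
By \cite[Lemma~5.6]{AFMW}, the intersection forms differ exactly when $s_1\notin\{s_2,\overline{s_2}\}$. This excludes (ii), and the first claim follows. If the squares of special classes form a group, every S-equivalent pair satisfies (i). Otherwise some product $s$ of such squares is not itself such a square. Then the pair $(1,s)$ satisfies neither (i) nor (ii).
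\end{proof}

\section{Higher genus: the distance between Seifert forms}\label{s:high}

\subsection{Disjoint pairs}
\begin{proof}[Proof of Proposition~\ref{p:disjoint}]
Consider the Seifert forms on $L_1\oplus L_2$ that have antisymmetrization $\theta_1\oplus(-\theta_2)$ and restrict to $U_1$ and $U_2^T$. Their endomorphisms $z$ are exactly the matrices
\[e=\begin{pmatrix}z_1&f^*\\ f&\bar z_2\end{pmatrix},\qquad f\in\operatorname{Hom}(L_1,L_2).\]
The three equations in the proposition are equivalent to $e^2=e$.

A disjoint pair gives a closed surface $F_1\cup\overline{F_2}$. The Seifert form of a closed connected surface in $S^3$ is a sum of copies of $\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$ by \cite[Lemma~5.2]{AFMW}. So $e^2=e$.

Conversely, suppose that $e^2=e$. Since $e^*=1-e$, the kernel and the image of $e$ are complementary Lagrangians. Dual bases of these identify the form with that of a standard closed surface $\Sigma\subset S^3$. The mapping class group of $\Sigma$ surjects onto the symplectic group \cite[Theorem~6.4]{FM}. So the splitting $L_1\oplus L_2$ is induced by a separating curve, and its two sides give the required pair.
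\end{proof}

Let $(L,U)$ be nonsingular, let $A=L\otimes\Q$, and let $p$ be a prime. Decompose $A\otimes\Q_p=A^0_p\oplus A^1_p\oplus A^\times_p$ according to whether the eigenvalues of $z$ reduce to $0$, to $1$, or to neither. By Hensel's lemma, $L\otimes\Z_p=L^0_p\oplus L^1_p\oplus L^\times_p$ splits accordingly. Since $z^*=1-z$, the form $\theta$ makes $L^0_p$ and $L^1_p$ dual to each other, and it makes $L^\times_p$ self-dual. Hence two self-dual $z$-stable lattices $L_1,L_2\subset A$ satisfy $z^dL_1\subset L_2$ if and only if
\begin{equation}\label{e:local}
z^dL^0_{1,p}\subset L^0_{2,p}\subset L^0_{1,p}\quad\text{and}\quad L^\times_{1,p}=L^\times_{2,p}\qquad\text{for all }p .
\end{equation}

\begin{lem}\label{l:dist}
Nonsingular forms $U_1,U_2$ of the same rank have distance at most $d$ if and only if there is an isometry $\phi\colon(L_1\otimes\Q,U_1)\to(L_2\otimes\Q,U_2)$ with $\phi(z_1^dL_1)\subset L_2$.
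\end{lem}

\begin{proof}
For $d=1$ this is Proposition~\ref{p:disjoint} with $f=\phi z_1$. The same proposition shows that all forms in a chain starting at $U_1$ are nonsingular. Composing isometries proves the ``only if'' part.

Conversely, use $\phi$ to regard $L_1$ and $L_2$ as lattices in one space. For $0\le k\le d$, let $M_k$ be the self-dual $z$-stable lattice with
\[M^0_{k,p}=L^0_{2,p}+z^kL^0_{1,p},\qquad M^\times_{k,p}=L^\times_{1,p}\qquad\text{for all }p.\]
It exists because these conditions describe $L_1\otimes\Z_p$ for almost all $p$. By \eqref{e:local} we have $M_0=L_1$, $M_d=L_2$ and $zM_k\subset M_{k+1}$.
\end{proof}

\subsection{A filtration of the Alexander module}
Let $F_1,F_2$ be as in Theorem~\ref{t:upper}, in good position. Let $E_i^+$ and $E_i^-$ be the closed halves of $\widetilde E$ above and below $\widetilde F_i$. The curves $C_j=\widetilde F_1\cap t^j\widetilde F_2$ cut $\widetilde F_1$ into
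\[S_j=\widetilde F_1\cap t^jE_2^-\qquad\text{and}\qquad S_j'=\widetilde F_1\cap t^jE_2^+ .\]
Let $W_j\subset A$ be the image of $H_1(S_j;\Q)$. Put $I_j=W_j\cap W_j^\perp$, where $\perp$ refers to $\theta$. We have $W_j=0$ for $j\ll0$ and $W_j=A$ for $j\gg0$.

\begin{lem}\label{l:flag}
\begin{enumerate}
\item[(a)] $W_j+tW_j\subset W_{j+1}$.
\item[(b)] The components of $C_j$ span $L_1\cap I_j$, and $L_1\cap I_j=t^jL_2\cap I_j$. If $I_j=0$, then $L_1=(L_1\cap W_j)\oplus(L_1\cap W_j^\perp)$.
\item[(c)] For $i\le j$ we have $z^{j-i}t^{-i}(L_1\cap W_i^\perp\cap W_j)\subset L_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z_j=E_1^+\cap t^jE_2^-$. The half $t^jE_2^-$ is the union of $Z_j$ and $E_1^-\cap t^jE_2^-$, which meet in $S_j$. The second piece contains a lift of $F_2$, so by Lemma~\ref{l:cover} it carries all of $H_1(t^jE_2^-;\Q)$. By Mayer--Vietoris, $H_1(Z_j;\Q)$ and $H_1(S_j;\Q)$ have the same image $W_j$ in $A$. Symmetrically, $W_j$ is the image of $H_1(t^j\widetilde F_2\cap E_1^+;\Q)$. Now (a) follows from $Z_j\cup tZ_j\subset Z_{j+1}$.

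Cap off $\widetilde F_1$ by a disc. By Lefschetz duality, the images of $H_1(S_j;\Z)$ and $H_1(S_j';\Z)$ in $L_1$ are each other's annihilators. So they equal $L_1\cap W_j$ and $L_1\cap W_j^\perp$. By Mayer--Vietoris, their intersection is the image of $H_1(C_j;\Z)$, and the quotient of $L_1$ by their sum embeds in the free group $H_0(C_j;\Z)$. The same holds in $t^j\widetilde F_2$, with the same $C_j$ and $W_j$. This proves (b).

A class in $L_1\cap W_i^\perp\cap W_j$ is represented in $S_i'\subset t^iE_2^+$ and also in $S_j\subset t^jE_2^-$. These two halves cover $\widetilde E$, so the class is represented in their intersection. By Lemma~\ref{l:cover} it lies in $\sum_{i\le k\le j}t^kL_2\subset t^iz^{i-j}L_2$. This proves (c).
\end{proof}

Call an integer $j$ \emph{idle} if $W_j=W_{j+1}$. All but at most $2g$ integers are idle. For idle $j$, the spaces $W_j$ and $I_j$ are $t$-invariant by (a). Applying (b) to $j$ and to $j+1$ gives
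\begin{equation}\label{e:unit}
t(L_1\cap I_j)=t^{j+1}L_2\cap I_j=L_1\cap I_j .
\end{equation}
Since $z^{-1}=1-t$ and $\bar z^{-1}=1-t^{-1}$, the eigenvalues of $z\bar z$ on $I_j$ are algebraic units.

\begin{lem}\label{l:crit}
Let $J$ be a set of idle integers that omits at most $d$ integers. Suppose that $L_1$ is an orthogonal sum of nonzero $z$-stable sublattices $B$ such that, for each $B$ and each $j\in J$, the group $B\cap I_j^\perp$ lies in $W_j$ or in $W_j^\perp$. Then $\dist(U_{F_1},U_{F_2})\le d$.
\end{lem}

\begin{proof}
Fix $B$. Let $j$ be the least element of $J$ with $B\cap I_j^\perp\subset W_j$, and let $i$ be the preceding element of $J$. Then $j-i-1\le d$, and $B'=B\cap I_i^\perp\cap I_j^\perp$ lies in $W_{i+1}^\perp\cap W_j$. Lemma~\ref{l:flag}(c) gives $z^dt^{-i-1}B'\subset L_2$.

The quotient $B/B'$ embeds in the dual of $I_i\oplus I_j$. So $z\bar z$ has determinant $\pm1$ on it, and $B=B'+(z\bar z)^kB$ for every $k$. For large $k$ we have $(z\bar z)^kt^{-i-1}L_1\subset L_2$, because $L_1\subset\sum_lt^lL_2$. Thus $z^dt^{-i-1}B\subset L_2$. Now apply Lemma~\ref{l:dist} to the isometry of $A$ that acts on each $B\otimes\Q$ by the corresponding power $t^{-i-1}$.
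\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Suppose first that $\Delta$ is generic, and let $j$ be idle. By \eqref{e:unit}, the characteristic polynomial $f$ of $t$ on $I_j$ is integral and $f(0)=\pm1$. The space $I_j$ is isotropic and $A/I_j^\perp$ is its dual, so $f(t)f(t^{-1})$ divides $\Delta$. Hence $I_j=0$. By Lemma~\ref{l:flag}(b), the nested invariant spaces $W_j$ with $j$ idle split $L_1$ into an orthogonal sum as in Lemma~\ref{l:crit}. That lemma gives the bound $2g$.

For general $\Delta$ we add a count of Euler characteristics, as in \cite{SS}. Let $Y_j\subset S^3$ be the closure of $\{h\le j\}$. By \eqref{e:height}, its boundary $\Sigma_j$ is a closed surface. Each piece into which the double curves cut $F_1$ or $F_2$ lies in exactly one $\Sigma_j$, and no piece is a disc. So no $\Sigma_j$ contains a sphere, and $\sum_j\chi(\Sigma_j)=2-4g$. Hence all but at most $2g-1$ of the $\Sigma_j$ are unions of tori, possibly empty. Let $J$ be the set of idle $j$ for which $\Sigma_j$ is a union of tori. It omits at most $4g-1$ integers.

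Shrink the $Y_j$ slightly, so that the $\Sigma_j$ become disjoint from each other and from $K$, and $F_1\cap Y_j$ becomes a copy of $S_j$. For a torus $T\subset\Sigma_j$ with $j\in J$, let $E_T$ be the side of $T$ that does not contain $K$. Call $T$ \emph{winding} if $\lk(K,\cdot\,)$ is nonzero on $H_1(E_T;\Z)\cong\Z$.

Let $T$ be winding. A cycle in $F_1\cap E_T$ does not link $K$, so it is null-homologous in $E_T$. It therefore links no cycle outside $E_T$. The curves of $F_1\cap T$ are essential on $T$, since $F_1$ is incompressible, so they are longitudes of $E_T$. Each bounds a surface in $E_T$ that is dual to a generator of $H^1(E_T;\Z)$. Such a surface lifts to $\widetilde E$. So these curves vanish in $A$, and they separate $F_1$.

It follows that $L_1$ is the $U$-orthogonal sum of the images $B_X$ of $H_1(F_1\cap X;\Z)$, where $X$ runs over the components of the complement of all winding tori. Being $U$-orthogonal summands, the $B_X$ are $z$-stable.

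It remains to check the hypothesis of Lemma~\ref{l:crit} for $B_X$ and $j\in J$. A class in $B_X\cap I_j^\perp$ has zero intersection with each curve of $F_1\cap\Sigma_j$. So it is a sum of classes carried by components $P$ of $(F_1\cap X)\setminus\Sigma_j$.

Suppose that $P\subset E_T$ for a nonwinding torus $T\subset\Sigma_j$. Then $E_T$ lifts to $\widetilde E$, so the image of $H_1(P)$ in $A$ has rank at most one, and $P$ is planar. Also $E_T$ contains no winding torus, so $\partial P\subset\Sigma_j$. Hence the image of $H_1(P)$ lies in $I_j=W_j\cap W_j^\perp$.

All other components $P$ lie in what is left of $X$ after removing these sets $E_T$. The removed sets are nested or disjoint and have connected boundary, so what is left is connected. It misses $\Sigma_j$, so it lies inside $Y_j$ or outside $Y_j$. Accordingly, $B_X\cap I_j^\perp$ lies in $W_j$ or in $W_j^\perp$. Lemma~\ref{l:crit} gives the bound $4g-1$.
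\end{proof}

\section{Examples: proof of Theorem~\ref{t:lower}}\label{s:ex}

\subsection{A family of definite forms}
Put $r=2g+1$. Fix a prime $p\nmid g$ and a prime factor $q$ of $p+g$, and let $N$ be a large prime. Let $V$ be the $r\times r$ matrix with diagonal
\[(m_1,\dots,m_r)=(p,\,N,\,1,\dots,1,\,-p-g),\]
with ones just above the diagonal, and with zeros elsewhere. The kernel of $V-V^T$ is spanned by $w=e_1+e_3+\dots+e_r$, and $w^TVw=-1$. The lattice $L=\{x\in\Z^r: x^TVw=0\}$ does not depend on $N$, and $\Z^r=L\oplus\Z w$ is an orthogonal sum for $V$.

The restriction $U$ of $V$ to $L$ is a Seifert form of rank $2g$ and determinant $p(p+g)N$. For every $N\geq1$, the quadratic form $x^TVx$ is positive definite on $\{x_r=0\}$ and negative on $w$. So it is positive definite on $L$. In particular
\begin{equation}\label{e:big}
U(x,x)\ge(N-1)x_2^2\qquad\text{for }x\in L .
\end{equation}

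\begin{lem}\label{l:plumb}
The forms $U$ and $U^T$ occur on a common knot.
\end{lem}

\begin{proof}
The matrix $V$ is a Seifert matrix of a linear plumbing $P$ of $r$ unknotted twisted annuli. Its boundary is a two-bridge link with two components. Such links are invertible and have unknotted components \cite[Chapter~12]{BZ}. So the same oriented link bounds a surface $P'$ with matrix $V^T$.

Either component represents $\pm w$, so both surfaces give it the framing $-1$. Surgery on one component with this framing yields $S^3$ again. The surfaces $P$ and $P'$ cap off to genus $g$ Seifert surfaces for the other component. Classes in $L$ do not link the surgery curve, so their linking numbers do not change. Thus the new Seifert forms are $U$ and $U^T$.
\end{proof}

The eigenvectors of $t^{-1}=-z/\bar z$ with eigenvalue $\tau$ are the nonzero solutions of $Vx=\tau V^Tx$, where $\tau\ne0,1$. Explicitly,
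\[m_j(1-\tau)x_j+x_{j+1}-\tau x_{j-1}=0\qquad(1\le j\le r,\ x_0=x_{r+1}=0).\]
So each eigenspace is a line on which $x_2\ne0$. We normalize $x_2=1$. The recurrence shows that the normalized eigenvector $y$ for $\tau^{-1}$ is given by
\begin{equation}\label{e:y}
y_j=(-\tau)^{2-j}x_j .
\end{equation}
Since $t$ is an isometry of a definite form, it is diagonalizable. So the roots of the Alexander polynomial are simple and lie on the unit circle, and the polynomial is generic.

Let $\ell\in\{p,N,q\}$. It divides exactly one $m_j$, namely the one with $j=1,2,r$ respectively. In $\det(V-\tau V^T)$ the constant term is $\prod m_i$, and the coefficient of $\tau$ is
\[-r\prod_i m_i+\sum_{k=1}^{r-1}\ \prod_{i\ne k,k+1}m_i .\]
For large $N$ this coefficient is prime to $\ell$. So there is exactly one root $\tau_\ell$ of positive $\ell$-adic valuation, and $v_\ell(\tau_\ell)=v_\ell(m_j)$. The spaces $A^0_\ell$ and $A^1_\ell$ are the lines spanned by the corresponding vectors $x$ and $y$.

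Modulo $\ell$, primitive multiples of $x$ and $y$ lie in the kernels of $V$ and $V^T$. Deleting the $j$th row and column of $V$ leaves a matrix that is invertible modulo $\ell$. So the $j$th coordinates of these multiples are units, and
\begin{equation}\label{e:gen}
L^0_\ell=\Z_\ell\,x/x_j,\qquad L^1_\ell=\Z_\ell\,y/y_j .
\end{equation}

\subsection{Computing the distance}
\begin{proof}[Proof of Theorem~\ref{t:lower}]
For (a), let $(L',U')=(L,U^T)$ and $k=2g$. The endomorphism of $U^T$ is $\bar z$, so here $L'^0_\ell=L^1_\ell$. Lemma~\ref{l:plumb} and Theorem~\ref{t:upper} give $\dist(U,U')\le k$.

For (b), let $L'$ be the self-dual $z$-stable lattice obtained from $L$ by replacing $L^0_p$ with $p^kL^0_p$ and $L^1_p$ with $p^{-k}L^1_p$. Let $U'$ be the restriction of $U$ to $L'$. Then $\dist(U,U')\le k$ by \eqref{e:local}.

In both cases $L'\subset p^{-k}L$. Suppose that the distance is at most $d=k-1$, and let $\phi$ be an isometry as in Lemma~\ref{l:dist}. We derive a contradiction for large $N$. For $\ell\in\{p,N,q\}$, define a rational number $\nu_\ell(\phi)$ by
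\[L'^0_\ell=\ell^{\,\nu_\ell(\phi)v_\ell(\tau_\ell)}\,\phi(L^0_\ell).\]
By \eqref{e:local}, all three numbers lie in $[0,d]$. The number $\nu=\nu_N(\phi)$ is an integer, since $v_N(\tau_N)=1$. Put $\psi=\phi t^{-\nu}$. Then $\nu_\ell(\psi)=\nu_\ell(\phi)-\nu$, so the three numbers $\nu_\ell(\psi)$ differ from each other by at most $d$.

We have $\nu_N(\psi)=0$, so $\psi$ preserves $L\otimes\Z_N$. Also $\psi((z\bar z)^dL)\subset\phi(z^dL)\subset L'$, and $\det(z\bar z)=(p(p+g)N)^2$. Hence $C\psi(L)\subset L$ for the integer $C=p^k(p(p+g))^{2d}$, which does not depend on $N$.

Let $u$ run through a fixed basis of $L\cap\{x_2=0\}$. The value $U(C\psi u,C\psi u)=C^2U(u,u)$ does not depend on $N$. For large $N$, inequality \eqref{e:big} forces $(\psi u)_2=0$. So $\psi$ preserves the hyperplane $\{x_2=0\}$, and it acts by $\pm1$ on the orthogonal line. After changing the sign of $\psi$ if necessary, it preserves the second coordinate. It therefore maps normalized eigenvectors to normalized eigenvectors.

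In case (a) this means $\psi x=y$ at each $\ell$. By \eqref{e:y} and \eqref{e:gen} we get $\nu_\ell(\psi)=j-2$, so $\nu_q(\psi)-\nu_p(\psi)=r-1=k$. In case (b) it means $\psi x=x$, so $\nu_p(\psi)-\nu_N(\psi)=k$. Both conclusions contradict $d<k$. Thus the distance is exactly $k$. The last assertion of (b) follows from Theorem~\ref{t:upper}.
\end{proof}

\section{Open Problems}\label{s:open}

Theorem~\ref{t:main} shows that, already in genus one, the distance alone does not decide whether two forms occur on a common knot. In higher genus we have only the necessary condition of Theorem~\ref{t:upper} and the sufficient condition of Proposition~\ref{p:disjoint}.

\begin{problem}
For $g\ge2$, determine which pairs of nonsingular forms at distance greater than $1$ occur on a common knot.
\end{problem}

Our proof of the bound $2g$ uses genericity only to show that $I_j=0$ for idle $j$. Nonsingularity is used throughout.

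\begin{problem}
Does the bound $2g$ hold for every Alexander polynomial of degree $2g$? Is there a bound in terms of $g$ for singular forms?
\end{problem}

\end{document}
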